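# A short proof of global regularity for a three-dimensional Kelvin–Voigt thermoviscoelastic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pawłow and Zajączkowski proved that the three-dimensional Kelvin–Voigt thermoviscoelastic system with specific heat $c_v\theta$ has a unique global regular solution for data of any size. We give a short proof. An $L^6$ Gronwall estimate and an integration by parts for $\int|\nabla\theta|^4$ show that the temperature is bounded and Hölder continuous. Schaefer's theorem then gives the solution on the whole time interval. The proof needs no De Giorgi theory, no mixed-norm maximal regularity, and no local existence or continuation argument.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain with $C^2$ boundary $S$ and outer unit normal $n$. Fix $0<T<\infty$ and write $\Omega^t=\Omega\times(0,t)$. We consider

$$u_{tt}-\operatorname{div}\big[A_1\varepsilon(u_t)+A_2\varepsilon(u)-\theta B\big]=b\quad\text{in }\Omega^T,\tag{1}$$

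$$c_v\theta\theta_t-k\Delta\theta=F(\theta,\varepsilon(u_t))\quad\text{in }\Omega^T,\tag{2}$$

$$u=0,\quad \partial_n\theta=0\quad\text{on }S\times(0,T),\qquad (u,u_t,\theta)|_{t=0}=(u_0,u_1,\theta_0),\tag{3}$$

where

$$\varepsilon(u)=\tfrac12(\nabla u+\nabla u^{\mathsf T}),\qquad B=A_2\alpha,\qquad F(\theta,e)=A_1e\cdot e-\theta B\cdot e+g .$$

Here $c_v,k>0$ and $\alpha$ is a constant symmetric matrix. The tensors $A_1,A_2$ are constant self-adjoint maps on symmetric matrices, with

$$a_{j*}|e|^2\le A_je\cdot e\le a_j^*|e|^2,\qquad a_{j*}>0 .$$

This includes the isotropic tensors $A_je=\lambda_j(\operatorname{tr}e)I+2\mu_je$ with $\mu_j>0$ and $3\lambda_j+2\mu_j>0$ considered in [12].

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The space $W^{2,1}_p(\Omega^T)$ consists of the functions $v$ with $v,\nabla v,\nabla^2v,v_t\in L^p(\Omega^T)$.

**Theorem A (existence).** *Let*

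$$u_0\in W^2_{12}(\Omega),\quad u_1\in B^{11/6}_{12,12}(\Omega),\quad\theta_0\in B^{5/3}_{6,6}(\Omega),\quad b\in L^{12}(\Omega^T),\quad g\in L^6(\Omega^T),$$

*with the sum of these five norms at most $D$. Suppose that $g\ge0$, that $\theta_0\ge\underline\theta$ for a constant $\underline\theta>0$, and that $u_0=u_1=0$ and $\partial_n\theta_0=0$ on $S$. Then (1)–(3) has a solution with*

$$u\in C([0,T];W^2_{12}(\Omega)),\qquad u_t\in W^{2,1}_{12}(\Omega^T),\qquad\theta\in W^{2,1}_6(\Omega^T),$$

$$\theta(x,t)\ge\underline\theta e^{-c_0t},\qquad c_0=\frac{(a_2^*|\alpha|)^2}{4a_{1*}c_v}.$$

*Moreover,*

$$\|u_t\|_{W^{2,1}_{12}(\Omega^T)}+\|\theta\|_{W^{2,1}_6(\Omega^T)}\le\varphi(T,D),\tag{4}$$

$$\|u\|_{C([0,T];W^2_{12}(\Omega))}\le\|u_0\|_{W^2_{12}(\Omega)}+T^{11/12}\|u_t\|_{W^{2,1}_{12}(\Omega^T)},\tag{5}$$

*where $\varphi$ is a positive increasing function determined by $\Omega$, $\underline\theta$ and the material constants.*

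**Theorem B (uniqueness).** *Problem (1)–(3) has at most one solution satisfying*

$$\varepsilon(u_t),\ \theta_t\in L^2(0,T;L^3(\Omega)),\qquad\theta\in L^2(0,T;L^\infty(\Omega)),\qquad\operatorname{ess\,inf}\theta>0.\tag{6}$$

*In particular, the solution in Theorem A is unique.*

Solutions in Theorem B may be weak, in the sense given in Section 5.

These statements contain Theorems A and B of [12], whose numbering we take from the arXiv version. That paper assumes $g\in L^{12}(0,T;L^\infty(\Omega))$, which is stronger than our assumption. Two details of its statement are made explicit here.

- The compatibility conditions on $S$ enter [12] through its linear lemmas. They are necessary, since $u$, $u_t$ and $\nabla\theta$ are continuous on $\overline{\Omega^T}$.
- The term $\|u_0\|$ in (5) appears in [12, (5.48)] but not in the statement of the theorem there. Stationary solutions show that it is needed.

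### Previous results

Weak solutions for growing specific heats were constructed by Blanchard and Guibé [2] and by Roubíček [15]. Winkler [17] recently obtained global generalized solutions for a class of specific heats that includes the constant one. These results do not give the regularity in Theorem A.

Theorem A is due to Pawłow and Zajączkowski [12]. They later treated the specific heats $\theta^\omega$ with $\frac12<\omega\le1$ [13] and $\theta^3+\theta$ [14]. See [7] for two dimensions. I know of no short proof of Theorem A in the literature.

The proof in [12] starts from a lower bound for $\theta$ and the energy estimate. It then obtains, in turn, bounds for

$$\theta\in L^\infty_tL^3_x,\quad L^\infty_tH^1_x,\quad L^\infty_tL^r_x,\quad W^{2,1}_s\ (s<2);\qquad\varepsilon(u_t)\in L^2_tL^\infty_x;\qquad\theta\in L^\infty,\quad W^{2,1}_2 .$$

These steps use parabolic theory in mixed-norm spaces. Next it places $\theta$ in a De Giorgi class to obtain Hölder continuity, which leads to (4). Finally, it constructs a local solution by successive approximations and continues it.

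### What is new

The difficulty is to find a modulus of continuity for the coefficient $\theta$ of $\theta_t$ in (2). Our main step is the inequality

$$\frac{d}{dt}\int_\Omega|\nabla\theta|^4\le C\int_\Omega\big(\theta^3+|f|^3\big)\tag{7}$$

for positive solutions of $c_v\theta\theta_t-k\Delta\theta=f$ with $\partial_n\theta=0$. It holds in every bounded $C^2$ domain, convex or not, and is proved by completing squares. Since $4>3$, it yields boundedness and Hölder continuity together.

The right side of (7) is controlled by one Gronwall argument. That argument follows the idea of [12, Lemmas 4.9 and 4.10], and we prove it again below. It needs no earlier upper bound, not even the energy estimate. The rest of the chain above and the De Giorgi theory are therefore unnecessary. One fixed point argument replaces the local theory and the continuation.

For the unforced porous medium and fast diffusion equations, decay of functionals $\int|\nabla U^\gamma|^p$ was proved by Chmaycem, Jazar and Monneau [4, Theorem 2.2]. Inequality (7) is an estimate of that kind with a source and a curved boundary. The method of adding divergences to produce squares is an integral form of Bernstein's method; compare Jüngel and Matthes [10]. Another gradient functional of the temperature, the Fisher information, was used in thermoelasticity by Bies and Cieślak [1]. We use no result from these papers.

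For Theorem B we use the classical $H^{-1}$ method for nonlinear diffusion (see Brezis [3]). Under (6) it also controls the difference of the viscous heating terms, which appears in [12, (6.3)] but is missing from the estimate [12, (6.7)].

## 2. Linear tools

In Sections 2 and 4, $C$ depends only on $\Omega$, $T$, $D$, $\underline\theta$ and the material constants. Put $\theta_*=\underline\theta e^{-c_0T}$ and $Q_jv=\operatorname{div}(A_j\varepsilon(v))$. Define the Banach spaces

$$\mathcal V=\{v\in W^{2,1}_{12}(\Omega^T)^3:\ v|_S=0\},\qquad\mathcal W=\{\theta\in W^{2,1}_6(\Omega^T):\ \partial_n\theta|_S=0\},$$

$$\mathcal X=\{\eta\in C^{1/14}(\overline{\Omega^T}):\ \nabla\eta\in C(\overline{\Omega^T})\}.$$

Hölder spaces refer to the Euclidean distance in $(x,t)$. By the parabolic Sobolev embedding [11, Lemma II.3.3], the $W^{2,1}_6$ norm controls the $C^{1/3}$ norm of a function and a Hölder norm of its spatial gradient. Hence $\mathcal W$ embeds compactly in $\mathcal X$.

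The operator $Q_1$ has constant coefficients. It satisfies the Legendre–Hadamard condition because $|\operatorname{sym}(\xi\otimes\zeta)|^2\ge\frac12|\xi|^2|\zeta|^2$. We use three standard facts of linear $L^p$ theory. The proof in [12] uses mixed-norm versions of all three.

**(L1)** ([16]; [5, Theorem 2.1].) The map $v\mapsto(v_t-Q_1v,\,v(0))$ is an isomorphism from $\mathcal V$ onto $L^{12}(\Omega^T)\times\{v_0\in B^{11/6}_{12,12}(\Omega):v_0|_S=0\}$.

**(L2)** ([6, Theorem 2.10 and Remark 2.4].) Let $2\le p<\infty$ and $G\in L^p(\Omega^T)$. The weak solution of $v_t-Q_1v=\operatorname{div}G$ with zero initial and boundary values satisfies $\|\nabla v\|_{L^p(\Omega^T)}\le C_p\|G\|_{L^p(\Omega^T)}$.

**(L3)** ([5, Theorem 2.1].) For every positive $a\in C(\overline{\Omega^T})$, the map $\Lambda_a\theta=(c_va\theta_t-k\Delta\theta,\,\theta(0))$ is an isomorphism from $\mathcal W$ onto $L^6(\Omega^T)\times\{\psi\in B^{5/3}_{6,6}(\Omega):\partial_n\psi|_S=0\}$.

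The estimates in (L1) and (L2) hold on every $\Omega^t$, $t\le T$, with the same constants. To see this, replace the right side by zero after time $t$, which does not change the solution before time $t$.

In (L3), the operator $\Lambda_a$ depends continuously on $a\in C(\overline{\Omega^T})$ in operator norm. So does its inverse. By the Arzelà–Ascoli theorem,

$$\sup\big\{\|\Lambda_a^{-1}\|:\ a\ge\theta_*,\ \|a\|_{C^{1/14}}\le R\big\}<\infty\qquad\text{for every }R.\tag{8}$$

**Lemma 1.** *For each $\eta\in\mathcal X$ there is a unique $v=v[\eta]\in\mathcal V$ with $v(0)=u_1$ such that $u=u_0+\int_0^tv$ solves (1) with $\eta$ in place of $\theta$. The map $\eta\mapsto v[\eta]$ is affine, and*

$$\|v\|_{\mathcal V}\le C\big(1+\|\nabla\eta\|_{L^{12}(\Omega^T)}\big),\tag{9}$$

$$\int_{\Omega^t}|\nabla v|^p\le C+C\int_{\Omega^t}|\eta|^p\qquad(p\in\{6,12\},\ t\le T).\tag{10}$$

*Proof.* The equation for $v$ is

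$$v_t-Q_1v=Q_2\int_0^tv+\big(Q_2u_0-B\nabla\eta+b\big).$$

Let $Kv\in\mathcal V$ be the solution given by (L1) for the data $(Q_2\int_0^tv,\,0)$. Write $[v]_t=\|v\|^{12}_{W^{2,1}_{12}(\Omega^t)}$. By (L1) and Hölder's inequality, $[Kv]_t\le C\int_0^t[v]_s\,ds$. Iterating gives $\|K^j\|^{12}\le(CT)^j/j!$, so $I-K$ is invertible on $\mathcal V$. With (L1), this gives existence, uniqueness, affine dependence and (9).

For (10), split $v$ into the solution with data $(b,u_1)$ and the solution with data $(\operatorname{div}(A_2\varepsilon(u)-\eta B),\,0)$. Apply (L1) to the first and (L2) to the second. Since $\nabla u=\nabla u_0+\int_0^t\nabla v$, the function $y(t)=\int_{\Omega^t}|\nabla v|^p$ satisfies

$$y(t)\le C+C\int_{\Omega^t}\big(|\eta|^p+|\nabla u|^p\big)\le C+C\int_{\Omega^t}|\eta|^p+C\int_0^ty(s)\,ds .$$

Gronwall's inequality gives (10). ∎

## 3. The gradient estimate

For a vector field $Y$, put $J(Y)=\sum_{i,j}\partial_iY_j\,\partial_jY_i-(\operatorname{div}Y)^2$. The next lemma is classical (see [9, Theorem 3.1.1.1]), and we include its proof.

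**Lemma 2.** *If $Y\in H^1(\Omega)^3$ and $Y\cdot n=0$ on $S$, then*

$$\int_\Omega J(Y)\le C_\Omega\|Y\|_2\big(\|Y\|_2+\|\nabla Y\|_2\big).$$

*Proof.* Extend $n$ to a field $N\in C^1(\overline\Omega)^3$. For smooth $Y$ we have $J(Y)=\operatorname{div}[(Y\cdot\nabla)Y-Y\operatorname{div}Y]$. The resulting boundary formula for $\int_\Omega J(Y)$ extends by density to $Y\in C^1(\overline\Omega)^3$. If such a field is tangent to $S$, then $(Y\cdot\nabla)(Y\cdot N)=0$ on $S$. Therefore

$$\int_\Omega J(Y)=-\int_SY\cdot(Y\cdot\nabla)N\le C_\Omega\int_S|Y|^2=C_\Omega\int_\Omega\operatorname{div}(|Y|^2N),$$

which gives the claim for tangent $C^1$ fields.

In general, choose $Y_j\in C^1(\overline\Omega)^3$ and $\phi_j\in C_c^\infty(\Omega)$ with $Y_j\to Y$ and $\phi_j\to Y\cdot N$ in $H^1$. The fields $Y_j+(\phi_j-Y_j\cdot N)N$ are $C^1$, are tangent to $S$, and converge to $Y$ in $H^1$. ∎

Write $\Delta_p\theta=\operatorname{div}(|\nabla\theta|^{p-2}\nabla\theta)$.

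**Lemma 3 (key inequality).** *Let $\theta\in W^2_6(\Omega)$ be positive on $\overline\Omega$, with $\partial_n\theta=0$ on $S$. For every $f\in L^3(\Omega)$,*

$$-\int_\Omega\frac{\Delta\theta+f}{\theta}\,\Delta_4\theta\le C_\Omega\int_\Omega\big(\theta^3+|f|^3\big).$$

*Proof.* Set

$$r=\frac{|\nabla\theta|^2}{\theta},\qquad\nu=\frac{\nabla\theta}{|\nabla\theta|},\qquad H=\nabla^2\theta,\qquad L=\Delta\theta,\qquad h=H\nu\cdot\nu,\qquad Y=\sqrt r\,\nabla\theta .$$

Where $\nabla\theta=0$, let $\nu$ be a fixed unit vector. We have $\theta\in C^1(\overline\Omega)$, and the map $\xi\mapsto|\xi|\xi$ is $C^1$. Hence $Y$ and $r^2\nabla\theta$ belong to $W^1_6(\Omega)^3$. Both fields are tangent to $S$.

The chain rule gives

$$(\partial_jY_i)_{i,j}=\sqrt r\,(H+\nu\otimes q),\qquad q=H\nu-\tfrac r2\nu ,\tag{11}$$

so that $J(Y)=r\,(|H|^2+2H\nu\cdot q-L^2-2L\,\nu\cdot q)$. Also $\nabla r\cdot\nabla\theta=2rh-r^2$. Thus, almost everywhere,

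$$\begin{aligned}
\theta^{-1}\Delta_4\theta&=r\,(L+2h),\\
J(Y)&=r\,\big(|H|^2+2|H\nu|^2-L^2-2Lh+rL-rh\big),\\
\operatorname{div}(r^2\nabla\theta)&=r\,\big(rL+4rh-2r^2\big).
\end{aligned}$$

Let $M=\frac14I-\nu\otimes\nu$. Then $H\cdot M=\frac14L-h$ and $|M|^2=\frac{11}{16}$. Combining the three identities, we obtain

$$\begin{aligned}
\frac{\Delta\theta\,\Delta_4\theta}{\theta}+J(Y)-\frac12\operatorname{div}(r^2\nabla\theta)
&=r\Big(|H|^2+2|H\nu|^2+\tfrac12rL-3rh+r^2\Big)\\
&=r\Big(|H+rM|^2+2\big|H\nu-\tfrac r4\nu\big|^2+\tfrac3{16}r^2\Big)\\
&\ge\tfrac1{13}\,r\big(|H|^2+r^2\big).
\end{aligned}\tag{12}$$

The last line follows from $|H|^2+r^2\le2|H+rM|^2+\frac{19}8r^2$.

Put $\Gamma=\int_\Omega(r|H|^2+r^3)$ and integrate (12). The divergence term integrates to zero. Since $|L+2h|\le4|H|$, we get

$$-\int_\Omega\frac{\Delta\theta+f}{\theta}\,\Delta_4\theta\le-\frac{\Gamma}{13}+\int_\Omega J(Y)+4\int_\Omega|f|\,r|H|.\tag{13}$$

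By (11), $|\nabla Y|\le\sqrt r\,(2|H|+r/2)$, so $\|\nabla Y\|_2^2\le5\Gamma$. By Hölder's inequality,

$$\|Y\|_2^2=\int_\Omega\theta r^2\le\|\theta\|_3\Gamma^{2/3},\qquad\int_\Omega|f|\,r|H|\le\|f\|_3\|\sqrt r\|_6\|\sqrt rH\|_2\le\|f\|_3\Gamma^{2/3}.$$

By Lemma 2, the right side of (13) is therefore at most

$$-\frac\Gamma{13}+C_\Omega\big(\|\theta\|_3+\|f\|_3\big)\Gamma^{2/3}+C_\Omega\|\theta\|_3^{1/2}\Gamma^{5/6}.$$

Young's inequality finishes the proof. ∎

**Lemma 4.** *Let $\theta\in\mathcal W$ satisfy $\theta\ge\theta_*$ and $c_v\theta\theta_t-k\Delta\theta=f$. Suppose that*

$$\|\nabla\theta(0)\|_4+\sup_{t\le T}\|\theta(t)\|_4+\|f\|_{L^3(\Omega^T)}\le R .$$

*Then $\|\theta\|_{C^{1/14}(\overline{\Omega^T})}\le C_R$, where $C_R$ depends only on $R,\Omega,T,\theta_*,c_v,k$.*

*Proof.* For $p\in\{2,4\}$, every $\theta\in\mathcal W$ satisfies

$$\frac1p\|\nabla\theta(t)\|_p^p-\frac1p\|\nabla\theta(0)\|_p^p=-\int_{\Omega^t}\theta_t\,\Delta_p\theta .\tag{14}$$

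If $\theta$ is smooth in time, this is an integration by parts. In general, reflect $\theta$ evenly at $t=0$ and $t=T$, and mollify in time. This preserves the boundary condition. The mollifications converge in $\mathcal W$, so their gradients converge uniformly and (14) passes to the limit.

Take $p=4$ in (14) and substitute $\theta_t=\frac k{c_v}\cdot\frac{\Delta\theta+f/k}{\theta}$. Lemma 3, applied at almost every time, gives (7). Hence

$$\sup_{t\le T}\|\theta(t)\|_{W^1_4(\Omega)}\le C_R .$$

By Morrey's inequality, $\theta(t)$ is bounded in $C^{1/4}(\overline\Omega)$ uniformly in $t$.

Next multiply the equation by $\theta_t$ and use (14) with $p=2$:

$$c_v\theta_*\int_{\Omega^T}\theta_t^2\le\frac k2\|\nabla\theta(0)\|_2^2+\int_{\Omega^T}f\theta_t .$$

It follows that $\|\theta_t\|_{L^2(\Omega^T)}\le C_R$, and so $\|\theta(t)-\theta(s)\|_2\le C_R|t-s|^{1/2}$. The Gagliardo–Nirenberg inequality $\|\psi\|_\infty\le C_\Omega\|\psi\|_{W^1_4}^{6/7}\|\psi\|_2^{1/7}$ now gives

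$$\|\theta(t)-\theta(s)\|_\infty\le C_R|t-s|^{1/14}.\qquad∎$$

## 4. Proof of Theorem A

**The fixed point map.** Let $\ell(t)=\underline\theta e^{-c_0t}$. For $\eta\in\mathcal X$, put $\hat\eta=\max\{\eta,\ell\}$ and

$$\mathcal T\eta=\Lambda_{\hat\eta}^{-1}\big(F(\hat\eta,\varepsilon(v[\eta])),\ \theta_0\big)\in\mathcal W .$$

By Lemma 1, the map $\eta\mapsto F(\hat\eta,\varepsilon(v[\eta]))$ from $\mathcal X$ to $L^6(\Omega^T)$ is continuous and bounded on bounded sets. By (8) and the continuity of $a\mapsto\Lambda_a^{-1}$, the same is true of $\mathcal T:\mathcal X\to\mathcal W$. Hence $\mathcal T:\mathcal X\to\mathcal X$ is continuous and compact.

We apply Schaefer's theorem [8, Theorem 11.3], with the origin moved to the constant function $\underline\theta$. It says that $\mathcal T$ has a fixed point if the solutions of

$$\theta=\sigma\mathcal T\theta+(1-\sigma)\underline\theta,\qquad0\le\sigma\le1,$$

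form a bounded subset of $\mathcal X$. Let $\theta$ be such a solution, and put $v=v[\theta]$. Then $\theta\in\mathcal W$ and

$$c_v\hat\theta\theta_t-k\Delta\theta=f:=\sigma F(\hat\theta,\varepsilon(v)),\qquad\theta(0)=\sigma\theta_0+(1-\sigma)\underline\theta\ge\underline\theta .\tag{15}$$

The initial value has norm at most $C$ in $B^{5/3}_{6,6}(\Omega)$, and hence in $W^1_6(\Omega)$. All constants below are independent of $\sigma$.

**Step 1: lower bound.** For every symmetric matrix $e$,

$$F(\hat\theta,e)\ge a_{1*}|e|^2-a_2^*|\alpha|\,\hat\theta\,|e|\ge-c_vc_0\hat\theta^2 .$$

Hence $f\ge-c_vc_0\hat\theta^2$. On the set $\{\theta<\ell\}$ we have $\hat\theta=\ell$. Since $\ell'=-c_0\ell$, equation (15) gives $c_v\ell\,(\ell-\theta)_t+k\Delta\theta\le0$ on this set. Multiply by $z=(\ell-\theta)_+$ and integrate over $\Omega$:

$$\frac{c_v\ell(t)}2\frac d{dt}\|z\|_2^2+k\|\nabla z\|_2^2\le0 .$$

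As $z(0)=0$, we conclude that $z=0$. Thus $\hat\theta=\theta\ge\ell\ge\theta_*$.

**Step 2: $L^6$ bound.** We have $|f|\le C(\theta^2+|\nabla v|^2)+g$. By (10),

$$\int_{\Omega^t}|f|^{p/2}\le C+C\int_{\Omega^t}\theta^p\qquad(p\in\{6,12\},\ t\le T).\tag{16}$$

Multiply (15) by $\theta^4$, integrate over $\Omega^t$, and drop the nonnegative term $4k\int_{\Omega^t}\theta^3|\nabla\theta|^2$. Young's inequality and (16) with $p=6$ give

$$\frac{c_v}6\|\theta(t)\|_6^6\le C+\int_{\Omega^t}|f|\theta^4\le C+\int_{\Omega^t}\big(|f|^3+\theta^6\big)\le C+C\int_0^t\|\theta(s)\|_6^6\,ds .$$

By Gronwall's inequality and then (16),

$$\sup_{t\le T}\|\theta(t)\|_6+\|f\|_{L^3(\Omega^T)}\le C .$$

**Step 3: full regularity.** Lemma 4 now gives $\|\theta\|_{C^{1/14}(\overline{\Omega^T})}\le C$. In particular $\theta\le C$, so (16) with $p=12$ gives $\|f\|_{L^6(\Omega^T)}\le C$. Since $\theta=\Lambda_\theta^{-1}(f,\theta(0))$, we obtain from (8) and then (9) that

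$$\|\theta\|_{\mathcal W}\le C,\qquad\|\theta\|_{\mathcal X}\le C,\qquad\|v\|_{\mathcal V}\le C.\tag{17}$$

**Conclusion.** By (17), $\mathcal T$ has a fixed point $\theta$. By Step 1, $\hat\theta=\theta\ge\ell$. Therefore $\theta$ and $u=u_0+\int_0^tv[\theta]$ solve (1)–(3). The formula for $u$ gives $u\in C([0,T];W^2_{12}(\Omega))$ and, by Hölder's inequality, (5).

Estimate (4) is contained in (17). A bound valid for $(T,D)$ is also valid for all smaller times and data, since $b$ and $g$ can be extended by zero in time. Hence $\varphi$ can be chosen increasing. ∎

## 5. Proof of Theorem B

Here it is enough that $b\in L^1(0,T;H^{-1}(\Omega))$ and $g\in L^1(\Omega^T)$. By a solution we mean a pair $(u,\theta)$ that satisfies (6), the initial conditions, and the following two requirements.

- We have $u\in H^1(0,T;H^1_0(\Omega))$, and (1) holds in $H^{-1}(\Omega)$.
- For almost every $t$ and every $\zeta\in H^2(\Omega)$ with $\partial_n\zeta=0$,

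$$\int_\Omega\big(c_v\theta\theta_t\,\zeta-k\theta\,\Delta\zeta\big)=\int_\Omega F(\theta,\varepsilon(u_t))\,\zeta .\tag{18}$$

This covers strong solutions and the usual variational solutions.

Let $(u,\theta)$ and $(\tilde u,\tilde\theta)$ be two solutions with the same data, and choose $\delta>0$ with $\theta,\tilde\theta\ge\delta$. Put

$$U=u-\tilde u,\qquad E=\varepsilon(U_t),\qquad\vartheta=\theta-\tilde\theta,\qquad w=\tfrac{c_v}2(\theta^2-\tilde\theta^2).$$

The difference of the two equations (1) shows that $U_{tt}\in L^2(0,T;H^{-1})$. We may therefore test it with $U_t$:

$$\frac12\frac d{dt}\int_\Omega\big(|U_t|^2+A_2\varepsilon(U)\cdot\varepsilon(U)\big)+a_{1*}\|E\|_2^2\le|B|\,\|\vartheta\|_2\|E\|_2 .$$

Integrating in time gives

$$\|E\|_{L^2(\Omega^t)}\le C\|\vartheta\|_{L^2(\Omega^t)}.\tag{19}$$

By (6), $w\in W^{1,1}(0,T;L^2(\Omega))$, and $w(0)=0$. Let $z(t)$ solve $z-\Delta z=w$ with $\partial_nz=0$. By elliptic regularity, $z\in W^{1,1}(0,T;H^2(\Omega))$, and $z(0)=0$. Take $\zeta=z(t)$ in the difference of the two equations (18):

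$$\frac12\frac d{dt}\|z\|_{H^1}^2+k\int_\Omega\vartheta w=\int_\Omega\Big[k\vartheta+F(\theta,\varepsilon(u_t))-F(\tilde\theta,\varepsilon(\tilde u_t))\Big]z .$$

We have $\vartheta w\ge c_v\delta\vartheta^2$. The bracket is bounded in absolute value by $Cm\,(|\vartheta|+|E|)$, where

$$m=1+\tilde\theta+|\varepsilon(u_t)|+|\varepsilon(\tilde u_t)|\in L^2(0,T;L^3(\Omega)).$$

Use Hölder's inequality with exponents $3,2,6$, the embedding $H^1\subset L^6$, and (19). This gives

$$\frac12\|z(t)\|_{H^1}^2+kc_v\delta\,\|\vartheta\|_{L^2(\Omega^t)}^2\le C\|\vartheta\|_{L^2(\Omega^t)}\Big(\int_0^t\|m\|_3^2\,\|z\|_{H^1}^2\,ds\Big)^{1/2}.$$

By Young's inequality,

$$\|z(t)\|_{H^1}^2\le C\int_0^t\|m\|_3^2\,\|z\|_{H^1}^2\,ds .$$

Gronwall's inequality gives $z=0$. Hence $w=0$ and $\vartheta=0$. Then $E=0$ by (19), and $U=0$ by Korn's inequality and the initial condition. ∎
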